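# Duality for subnormal subgroups of profinite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Wingberg proved that a normal subgroup of a profinite duality group is a duality group, provided its open subgroups have finite cohomology in all degrees. We extend their theorem to subnormal subgroups, with no assumption on the intermediate groups. The extension includes their converse and their formulas for the dimension and the dualizing module. For a Poincaré group of dimension $d$, we show that finiteness is needed only in degrees at most $d/2$, and that this bound is sharp for every $d\ge2$.

## 1. Introduction

### Notation

Fix a prime $p$ and write $\mathrm{cd}=\mathrm{cd}_p$. Subgroups are closed. A subgroup $H$ of a profinite group $G$ is *subnormal* if there is a finite chain
$$H=N_0\trianglelefteq N_1\trianglelefteq\dots\trianglelefteq N_\ell=G.$$
The letter $R$ denotes one of the rings $R_s=\mathbb Z/p^s$, with trivial action. Omitted coefficients are $\mathbb F_p$. We put $M^*=\mathrm{Hom}(M,\mathbb Q_p/\mathbb Z_p)$, and write $M^\vee$ for the Pontryagin dual with its topology. As in [SW], let
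$$D_i(G;R)=\varinjlim_U H^i(U,R)^*,$$
where $U$ runs over the open subgroups and the transition maps are dual to corestriction.

If $d=\mathrm{cd}\,G<\infty$, the dualizing module is $I(G)=\varinjlim_s D_d(G;R_s)$. By Tate's theorem [NSW, (3.4.6)], $G$ is a *duality group* (at $p$) if and only if $D_i(G)=0$ for $i<d$. In that case there are natural isomorphisms
$$H^i(G,A)^*\cong H^{d-i}(G,\mathrm{Hom}(A,I(G))) \tag{1}$$
for finite $p$-primary $G$-modules $A$, and $I(G)$ is divisible with $I(G)[p]=D_d(G)$. A *Poincaré group* is a duality group with $I(G)\cong\mathbb Q_p/\mathbb Z_p$ as an abelian group, or equivalently with $\dim D_d(G)=1$.

We say that $H$ satisfies $FC_k$ if $H^i(U)$ is finite for all open $U\le H$ and all $i\le k$. By the Hochschild–Serre spectral sequence, the same then holds for all finite $p$-primary coefficients, and the condition passes to and from open subgroups. Condition $FC$ means $FC_k$ for all $k$. For pro-$p$ groups, $FC_1$ means finitely generated and $FC_2$ means finitely presented.

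### Previous results

The following theorem extends work of Pletch [Pl] and Wingberg [Wi].

**Theorem (Schmidt–Wingberg [SW]).** *Let $H\trianglelefteq G$ satisfy $FC$. If $G$ is a duality group, then $H$ is a duality group and $G/H$ is virtually one. If $H$ and $G/H$ are duality groups, so is $G$. In both cases*
$$\mathrm{cd}\,G=\mathrm{cd}\,H+\mathrm{vcd}\,G/H,\qquad I(G)^\vee\cong I(H)^\vee\,\hat\otimes_{\mathbb Z_p}\,I(G/H)^\vee .$$

Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman [CGMW] recently proved closure under extensions over general profinite coefficient rings. They also assume normality and finiteness in all degrees.

For Poincaré groups of dimension three, each hypothesis has been weakened separately.

* Grunewald, Jaikin-Zapirain, Pinto and Zalesskii [GJPZ] treat finitely generated normal subgroups. Apart from degenerate cases, the subgroup is a Poincaré group and the quotient is virtually one.
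* Castellano and Zalesskii [CZ] classify the finitely presented subnormal subgroups in the pro-$p$ case, following Bieri and Hillman [BH].

I know of no such profinite results in higher dimensions. For discrete groups, Hillman and Kochloukova [HK] proved that a normal subgroup of type $FP_{\lfloor d/2\rfloor}$ in a $PD_d$-group is a Poincaré duality group, *assuming* that the quotient is one.

### New results

A subnormal subgroup has no quotient group, so we first define a substitute. For any subgroup $H\le G$ put
$$D_i(G{:}H;R)=\varprojlim_h\ \varinjlim_V\ H^i(hV,R)^* .$$
Here $h$ and $V$ run over the open normal subgroups of $H$ and $G$ respectively. The transition maps are dual to corestriction in $V$ and to restriction in $h$ (see §3).

**Theorem A.** *Let $G$ be a profinite group with $d=\mathrm{cd}\,G<\infty$, and let $H$ be a subnormal subgroup satisfying $FC$. Put $m=\mathrm{cd}\,H$ and $n=d-m$.*

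1. *There is a spectral sequence $E^2_{ab}=D_a(H)\otimes D_b(G{:}H)\Rightarrow D_{a+b}(G)$.*
2. *The largest $b$ with $D_b(G{:}H)\neq0$ is $n$. With $I(G{:}H)=\varinjlim_s D_n(G{:}H;R_s)$, there is a canonical $N_G(H)$-isomorphism*
$$I(G)^\vee\cong I(H)^\vee\,\hat\otimes_{\mathbb Z_p}\,I(G{:}H)^\vee .$$
3. *$G$ is a duality group if and only if $H$ is a duality group and $D_b(G{:}H)=0$ for $b\ne n$. It is a Poincaré group if and only if, in addition, $H$ is a Poincaré group and $\dim D_n(G{:}H)=1$.*
4. *If $H$ is normal, then $D_b(G{:}H;R)\cong D_b(G/H;R)$ and $n=\mathrm{vcd}\,G/H$.*

In particular, **every subnormal subgroup of a duality group that satisfies $FC$ is a duality group.** By part 4, the Schmidt–Wingberg theorem is the case of normal $H$. One cannot simply iterate their theorem along the chain, because the groups $N_i$ need not satisfy $FC$ or be duality groups (see §8).

**Theorem B.** *Let $G$ be a Poincaré group of dimension $d$, and let $H$ be a subnormal subgroup satisfying $FC_{\lfloor d/2\rfloor}$. Then $H$ satisfies $FC$ and is a Poincaré group. If $H$ is normal, then $G/H$ is virtually a Poincaré group of dimension $d-\mathrm{cd}\,H$.*

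*For every $d\ge2$ this fails with $\lfloor d/2\rfloor-1$ in place of $\lfloor d/2\rfloor$, even for normal subgroups of pro-$p$ groups.*

Nothing is assumed about the quotient. For $d=3$, Theorem B shows that "finitely presented" can be replaced by "finitely generated" in the theorem of [CZ]. For pro-$p$ groups of dimension $4$ or $5$, it applies to all finitely presented subnormal subgroups.

For pro-$p$ groups we can also recover an actual quotient group.

**Theorem C.** *In Theorem A, suppose that $G$ is pro-$p$. Then there is a chain*
$$H=L_0\trianglelefteq L_1\trianglelefteq\dots\trianglelefteq L_r\trianglelefteq G_0$$
*with $G_0$ open in $G$ and every $L_i/L_{i-1}$ $p$-adic analytic. The group $G$ is a duality group if and only if $H$ is one and $G_0/L_r$ is virtually one.*

The key step is Proposition 2: subnormality forces an open subgroup of $H$ to act essentially trivially on the inverse system defining $D_i(G{:}H;R)$.

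We use two further known facts.

**(F1)** If $\mathrm{cd}\,H=m<\infty$, then $H^m(U)\ne0$ for some open $U\le H$, and corestriction between open subgroups is surjective in degree $m$ [NSW, III §3]. Hence $D_m(H)\neq0$.

**(F2)** (Weigel–Zalesskii [WZ, Theorem 1.1].) Let $\mathrm{cd}\,G<\infty$, $H\trianglelefteq G$ and $m=\mathrm{cd}\,H$. If $H^m(H)$ is finite and nonzero, then $\mathrm{vcd}\,G/H=\mathrm{cd}\,G-m$.

## 2. Inverse systems

Fix a profinite group $H$. A *system* $\mathbf M=(M_h)$ is an inverse system of abelian groups indexed by the sufficiently small open normal subgroups $h$ of $H$. We call it

* *null* if for each $h$ some transition map $M_{h'}\to M_h$ is zero;
* *small* if for each $h$ some transition map $M_{h'}\to M_h$ has finite image.

Both classes are closed under subsystems, quotients and extensions; for extensions, compose two transition maps. A constant system is small exactly when it is finite.

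A morphism with null kernel and cokernel is a *pro-isomorphism*. We call $\mathbf M$ *stable* if the map from the constant system $\varprojlim\mathbf M$ to $\mathbf M$ is a pro-isomorphism. For example, a system of finite groups with finite limit is stable.

Stable systems are those that are isomorphic to a constant object in the abelian category $\mathrm{Pro}(\mathrm{Ab})$. The embedding $\mathrm{Ab}\to\mathrm{Pro}(\mathrm{Ab})$ is exact and fully faithful, and its essential image is closed under extensions ([KS, §8.6], in dual form). Therefore *stable systems are closed under kernels, cokernels and extensions, and $\varprojlim$ is exact on them.*

Let $U\le H$ be open. A *$U$-system* is a system of $R[U/h]$-modules $M_h$ with equivariant transition maps. For such a system put
$$\mathbf H_a(U,\mathbf M)=\big(H_a(U/h,M_h)\big)_h .$$

**Lemma 1.**

(a) *If $\mathbf M$ is null or small, then so is $\mathbf H_a(U,\mathbf M)$. The functors $\mathbf H_a(U,-)$ preserve pro-isomorphisms.*

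(b) *Suppose that $H$ satisfies $FC$, and let $M$ be an $R$-module with trivial action. Then $\mathbf H_a(U,M)$ is stable. Denote its limit by $H_a(U,M)$. The evaluation map*
$$H_a(U,M)\longrightarrow \mathrm{Hom}(H^a(U,R),M)$$
*is an isomorphism if $R=\mathbb F_p$ or if $a\ge\mathrm{cd}\,H$. It takes transfer to the map induced by corestriction.*

*Proof.* (a) The transition map from $h'$ to $h$ factors through $H_a(U/h,\mathrm{im}(M_{h'}\to M_h))$. This gives the first assertion. The second follows from long exact sequences.

(b) Suppose first that $M$ is cyclic. Then $\mathbf H_a(U,M)$ consists of finite groups and has the finite limit $H^a(U,M^*)^*$, so it is stable. The evaluation map is dual to
$$H^a(U,R)\otimes M^*\to H^a(U,M^*).$$
This is bijective for $R=\mathbb F_p$. It is also bijective for $a\ge \mathrm{cd}\,H$, because $H^a(U,-)$ is then right exact.

A general $R$-module is a direct sum of cyclic modules, of finitely many isomorphism types. Homology commutes with direct sums, a direct sum of copies of one null system is null, and $H^a(U,R)$ is finite. So the general case follows. The last assertion is the usual adjointness of transfer and corestriction. ∎

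## 3. A spectral sequence for an arbitrary subgroup

In §§3–6, the letters $V,V',\dots$ denote open normal subgroups of $G$. For a subgroup $S\le G$ put
$$T_i(S)=T_i(S;R)=\varinjlim_V H^i(SV,R)^* .$$
In §§3–5 we suppress $R$ from this notation, and say explicitly when $R=\mathbb F_p$.

These groups have a chain model. Let $X^i=C(G^{i+1},R)$ be the standard resolution of $R$. For open subgroups $W'\le W$ of $G$, the inclusion $(X^\bullet)^W\to (X^\bullet)^{W'}$ induces restriction, and the trace in the other direction induces corestriction. Put
$$C_\bullet(S)=\varinjlim_V\big((X^\bullet)^{SV}\big)^*,$$
using the duals of the traces. This complex has homology $T_*(S)$.

For $S'$ open in $S$, the duals of the traces and of the inclusions give chain maps
$$\mathrm{cor}^*:C_\bullet(S)\to C_\bullet(S'),\qquad \mathrm{res}^*:C_\bullet(S')\to C_\bullet(S).$$
To see that the second is well defined, take $V'\le V$ with $V\cap S\le S'$. Then $S'V/S'V'\to SV/SV'$ is bijective, so the inclusions commute with the traces.

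Now fix $H\le G$. Let $\mathbf T_b=(T_b(h))_h$, with transition maps $\mathrm{res}^*$. This is an $H$-system under conjugation, and by definition
$$D_b(G{:}H;R)=\varprojlim \mathbf T_b .$$

Let $U\le H$ be open and let $h\le U$. If $V\cap H\le h$, then $UV/hV=U/h$. Moreover $(X^i)^{hV}$ is an induced $U/h$-module, with invariants $(X^i)^{UV}$. Its dual is again induced, with coinvariants $((X^i)^{UV})^*$.

Pass to the direct limit over $V$. The terms of $C_\bullet(h)$ have no higher $U/h$-homology, and $\mathrm{res}^*$ identifies $C_\bullet(h)_{U/h}$ with $C_\bullet(U)$. So the hyperhomology of the finite group $U/h$ is
$$\mathbb H_i(U/h,C_\bullet(h))=T_i(U). \tag{2}$$
The hyperhomology spectral sequences are natural in $h$. They form a first quadrant spectral sequence of systems
$$\mathbf E^2_{ab}=\mathbf H_a(U,\mathbf T_b)\ \Longrightarrow\ T_{a+b}(U), \tag{3}$$
whose abutment is a constant system.

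For open $U'\le U$, the transfer gives a morphism from (3) for $U$ to (3) for $U'$. On the abutment it is $\mathrm{cor}^*$, since transfer on coinvariants is dual to the trace on invariants.

## 4. The effect of subnormality

**Proposition 2.** *Let $H$ be subnormal in a profinite group $G$, and suppose that $H$ satisfies $FC_k$ for some $k\ge1$. Fix $R$. Then $H$ has an open normal subgroup $H_0$ such that, for all $b\le k$, the inclusion $\mathbf T_b^{H_0}\subseteq\mathbf T_b$ is a pro-isomorphism.*

Step 2 below uses the filtration argument behind the "ghost lemma", which goes back to Kelly [Ke].

*Proof.* For $H\le N\le G$ and a finite discrete $R[H]$-module $A$, define the finite $N$-module
$$A_{N,V}=R[N/(N\cap V)]\otimes_{R[H]}A .$$
An $H$-map $f:A\to B$ induces $N$-maps $A_{N,V'}\to B_{N,V}$ for $V'\le V$. Call $f$ an *$N$-ghost* if for every $V$ there is $V'\le V$ such that this map is zero on $H^i(N,-)$ for all $i\le k$.

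*Step 1. If $f$ is zero on $H^i(H,-)$ for all $i\le k$, then $f$ is an $H$-ghost.*

Choose $V'\le V$ such that $H\cap V'$ acts trivially on $A$. Then $A_{H,V'}=A$, and the map to $B_{H,V}$ factors through $f$.

*Step 2. If $H\le N\trianglelefteq N'\le G$, then a composite of $k+1$ $N$-ghosts is an $N'$-ghost.*

Suppose that $A_{N,V'}\to B_{N,V}$ is zero on $H^j(N,-)$. We claim that $A_{N',V'}\to B_{N',V}$ is also zero on $H^j(N,-)$. Indeed,
$$A_{N',V'}=\bigoplus_{g\in N'/N(N'\cap V')} g\,A_{N,V'},$$
and each summand is an $N$-submodule because $N$ is normal. Thus $H^j(N,A_{N',V'})$ is generated as an $N'$-module by $H^j(N,A_{N,V'})$. The induced map is $N'$-equivariant and kills these generators. This proves the claim.

Now let $f_t:A^t\to A^{t-1}$ be $N$-ghosts for $1\le t\le k+1$. Given $V=V_0$, the claim lets us choose successively $V_0\ge V_1\ge\dots\ge V_{k+1}$ such that each map
$$A^t_{N',V_t}\to A^{t-1}_{N',V_{t-1}}$$
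is zero on $H^j(N,-)$ for $j\le k$.

Each of these maps is zero on the rows $j\le k$ of the Hochschild–Serre spectral sequence of $N\trianglelefteq N'$. So for $i\le k$ it sends the filtration step $F^aH^i(N',-)$ into $F^{a+1}H^i(N',-)$. Since $F^{k+1}H^i=0$, the composite is zero on $H^i(N',-)$.

*Step 3. Nilpotence.*

Let $\ell$ be the length of a subnormal chain from $H$ to $G$, and put $\nu=(k+1)^\ell$. By Steps 1 and 2, a composite of $\nu$ maps, each zero on $H^i(H,-)$ for $i\le k$, is a $G$-ghost.

Fix $h$. Every cohomology class of positive degree dies on an open subgroup. By $FC_k$ we can therefore choose open normal subgroups $h=h_0\ge h_1\ge\dots\ge h_\nu=h'$ of $H$ such that
$$\mathrm{res}:H^i(h_{t-1},R)\to H^i(h_t,R)\quad\text{is zero for }1\le i\le k .$$

Let $\iota_t:R[H/h_{t-1}]\to R[H/h_t]$ send a coset to the sum of the cosets it contains. For $x\in H$, let $\rho(x)$ be right multiplication by $x$ on these modules. It commutes with the maps $\iota_t$. Under Shapiro's isomorphism, $\iota_t$ induces restriction and $\rho(x)$ induces conjugation by $x^{-1}$.

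Take any $x_1,\dots,x_\nu\in H$. The map $(\rho(x_t)-1)\iota_t$ is zero on $H^i(H,-)$ for $1\le i\le k$ by the choice of $h_t$. It is zero for $i=0$ because conjugation is trivial on $H^0(h_t,R)$. Hence
$$f=(\rho(x_\nu)-1)\cdots(\rho(x_1)-1)\,\iota_\nu\cdots\iota_1:\ R[H/h]\to R[H/h']$$
is a $G$-ghost.

We have $R[H/h]_{G,V}=R[G/hV]$, and the projections $R[G/hV']\to R[G/hV]$ induce corestriction. Thus the contravariant functor
$$A\mapsto\varinjlim_V H^b(G,A_{G,V})^*$$
sends $R[H/h]$ to $T_b(h)$, and likewise for $h'$. For $b\le k$ it sends $G$-ghosts to zero. Applying it to $f$ gives
$$(x_1-1)\cdots(x_\nu-1)\cdot\mathrm{res}^*\big(T_b(h')\big)=0 .$$
So the image $M$ of $T_b(h')\to T_b(h)$ is killed by $\mathfrak a^\nu$, where $\mathfrak a$ is the augmentation ideal of $R[H/h]$. The exponent $\nu$ does not depend on $h$.

*Step 4. The subgroup $H_0$.*

Put $\Phi_0=H$ and $\Phi_{t+1}=\overline{\Phi_t^p[\Phi_t,\Phi_t]}$. These normal subgroups are open by $FC_1$. Let $\mathfrak m=(p)+\mathfrak a$.

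We have $x-1\in\mathfrak m^{t+1}$ for all $x\in\Phi_t$. This follows by induction on $t$, because $x\mapsto x-1$ is a continuous homomorphism from $\Phi_t$ to the elementary abelian group $\mathfrak m^{t+1}/\mathfrak m^{t+2}$.

For $R=R_s$ we have $\mathfrak m^{\nu+s}M=0$. Therefore $H_0=\Phi_{\nu+s}$ acts trivially on $M$. Since $H_0$ does not depend on $h$, the system $\mathbf T_b/\mathbf T_b^{H_0}$ is null. ∎

## 5. Proof of Theorem A

We have $\mathbf T_b=0$ for $b>d$. Apply Proposition 2 with $k=\max(d,1)$. Then $\mathbf T_b^{H_0}\subseteq \mathbf T_b$ is a pro-isomorphism for every $b$. In particular, $H_0$ acts trivially on each $D_b(G{:}H;R)$. In this section $U$ denotes an open subgroup of $H_0$.

**Lemma 3.** *Every $\mathbf T_b$ is stable.*

*Proof.* Assume by induction that $\mathbf T_j$ is stable for $j<b$. By Lemma 1, $\mathbf H_a(U,\mathbf T_j)$ is stable for all $a$ and all $j<b$.

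Let $\tau_{<b}C_\bullet(h)$ be the canonical truncation that retains the homology in degrees below $b$. Put
$$\mathbf B_i=\big(\mathbb H_i(U/h,\tau_{<b}C_\bullet(h))\big)_h .$$
The hyperhomology spectral sequence converging to $\mathbf B_*$ has stable $E^2$-terms. So each $\mathbf B_i$ is stable. By (2), the truncation triangle gives an exact sequence of systems
$$T_{b+1}(U)\to\mathbf B_{b+1}\to\mathbf H_0(U,\mathbf T_b)\to T_b(U)\to\mathbf B_b .$$
The four outer terms are stable, hence so is the middle one. Finally, both maps in
$$\mathbf T_b\longleftarrow\mathbf T_b^{H_0}=\mathbf H_0(U,\mathbf T_b^{H_0})\longrightarrow\mathbf H_0(U,\mathbf T_b)$$
are pro-isomorphisms. ∎

**Part 1.** By Lemmas 1 and 3, all terms of (3) are stable, and so are the steps of the filtration on its abutment. We may therefore take the inverse limit over $h$. Then we take the direct limit over $U$ along the transfers. Since $\varinjlim_U T_i(U)=D_i(G;R)$, we obtain
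$$E^2_{ab}=\varinjlim_U H_a\big(U,D_b(G{:}H;R)\big)\ \Longrightarrow\ D_{a+b}(G;R). \tag{4}$$
For $R=\mathbb F_p$, Lemma 1(b) and the finiteness of $H^a(U)$ give
$$E^2_{ab}=\varinjlim_U H^a(U)^*\otimes D_b(G{:}H)=D_a(H)\otimes D_b(G{:}H).$$

**Parts 2 and 3.** As in [SW], we examine the corners of this spectral sequence. By (F1), $D_d(G)\neq0$, so some $D_b(G{:}H)$ is nonzero. Let $b_0$ and $b_1$ be the least and greatest such $b$. Let $a_0$ be the least $a$ with $D_a(H)\ne0$. The greatest such $a$ is $m$, by (F1).

The $E^2$-page is supported in the rectangle $[a_0,m]\times[b_0,b_1]$. Its entries at $(a_0,b_0)$ and $(m,b_1)$ are nonzero, and no nonzero differential enters or leaves them. So the least and greatest $i$ with $D_i(G)\neq0$ are $a_0+b_0$ and $m+b_1$. Hence $b_1=n$, and
$$D_d(G)\cong D_m(H)\otimes D_n(G{:}H). \tag{5}$$
The group $G$ is a duality group exactly when $a_0+b_0=m+n$, that is, when $a_0=m$ and $b_0=n$. Together with (5), this proves part 3.

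It remains to compute $I(G)$. For $b>n$ and $R=\mathbb F_p$, the system $\mathbf T_b$ is stable with limit zero, so it is null. By the long exact coefficient sequences, it is null for every $R_s$. By Lemma 1(b), the $E^2$-page of (4) therefore vanishes for $a>m$ or $b>n$, and
$$D_d(G;R_s)\cong\varinjlim_U\mathrm{Hom}\big(H^m(U,R_s),D_n(G{:}H;R_s)\big).$$

These isomorphisms are natural for automorphisms of the pair $(G,H)$. They are also compatible with the reductions $R_{s+1}\to R_s$, which induce maps of the complexes $C_\bullet(h)$ and hence of the spectral sequences. The groups $H^m(U,R_s)$ are finite, and their inverse limit over $U$ and $s$ is $I(H)^\vee$. Taking the direct limit over $s$ gives
$$I(G)\cong\varinjlim_{s,U}\mathrm{Hom}\big(H^m(U,R_s),I(G{:}H)\big)=\mathrm{Hom}_{\rm cts}\big(I(H)^\vee,I(G{:}H)\big).$$
The Pontryagin dual of the right side is $I(H)^\vee\hat\otimes_{\mathbb Z_p}I(G{:}H)^\vee$. This proves part 2.

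**Part 4.** Let $H$ be normal. The subgroups $h$ that are normal in $G$ are cofinal, so we use only these. For $V\cap H\le h$ we have $hV/h=HV/H$, and a Hochschild–Serre spectral sequence
$$H^a(HV/H,H^j(h,R))\Rightarrow H^{a+j}(hV,R).$$
It is compatible with corestriction in $V$ and restriction in $h$.

Dualize and take the direct limit over $V$. The result is a spectral sequence of systems converging to $\mathbf T_*$. Its row $j=0$ consists of the constant systems $D_a(G/H;R)$. Every other row is null, because for $j>0$ the finite group $H^j(h,R)$ restricts to zero on some $h'$. Hence $D_b(G{:}H;R)\cong D_b(G/H;R)$.

Finally, by (F1) there is an open $G_1\le G$ with $H^m(G_1\cap H)\ne0$. Applying (F2) to $G_1\cap H\trianglelefteq G_1$ gives $\mathrm{vcd}\,G/H=n$. ∎

## 6. Proof of Theorem B

We show that $H$ satisfies $FC$. The other conclusions then follow from parts 3 and 4 of Theorem A. Sharpness is proved in §8.

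Take $R=\mathbb F_p$. Replace $G$ by the open subgroup that acts trivially on $I(G)[p]\cong\mathbb F_p$, and intersect $H$ with it. For $W$ open in $G$, apply (1) to $A=\mathbb F_p[G/W]$. This gives $H^b(W)^*\cong H^{d-b}(W)$, with the dual of corestriction corresponding to restriction. Passing to the limit,
$$T_b(S)\cong H^{d-b}(S)\qquad\text{for every subgroup }S\le G. \tag{6}$$
In particular $\dim H^d(S)=\dim T_0(S)\le1$, which settles the case $d\le1$.

Assume now that $k=\lfloor d/2\rfloor\ge1$, and let $H_0$ be as in Proposition 2. If $b>k$, then $d-b\le k$. So by (6) and $FC_k$, the system $\mathbf T_b$ consists of finite groups and is small.

*Claim: every $\mathbf T_b$ is small.*

Suppose not, and let $b$ be maximal such that $\mathbf T_b$ is not small. Then $b\le k$. Put $m=\mathrm{cd}\,H$. Since $\mathbf T_b\neq0$, (6) gives
$$d-b\le m. \tag{7}$$

By (F1), choose an open $U\le H_0$ with $H^m(U)\neq0$, and consider the spectral sequence (3). For $j\le k$, Proposition 2 and Lemma 1(a) give a pro-isomorphism
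$$\big(H_a(U/h,\mathbb F_p)\otimes T_j(h)^{H_0}\big)_h\longrightarrow\mathbf E^2_{aj}. \tag{8}$$
The system $(H_a(U/h,\mathbb F_p))_h$ consists of finite groups and has limit $H^a(U)^*$. We deduce three facts.

* For $a>m$ this limit is zero, so the system is null. By (8), $\mathbf E^2_{aj}$ is null for $a>m$ and $j\le k$.
* For $a=m$ the limit contains a nonzero element $(z_h)$, and $z_h\ne0$ for all sufficiently small $h$. Tensoring with $z_h$ embeds $\mathbf T_b^{H_0}$ in the left side of (8) for $j=b$. Hence $\mathbf E^2_{mb}$ is not small.
* For $j>b$, every $\mathbf E^2_{aj}$ is small, by the maximality of $b$ and Lemma 1(a).

The differentials entering position $(m,b)$ come from positions $(m+r,b-r+1)$ with $r\ge2$, so their sources are null. Those leaving it go to positions $(m-r,b+r-1)$, so their targets are small. Only finitely many differentials are involved. Hence $\mathbf E^\infty_{mb}$ is not small.

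But $\mathbf E^\infty_{mb}$ is a subquotient of the constant system
$$T_{m+b}(U)\cong H^{d-m-b}(U).$$
This group is finite, since $d-m-b\le0$ by (7). The contradiction proves the claim.

Now let $U$ be any open subgroup of $H$. By the claim and Lemma 1(a), all $E^2$-terms of (3) are small. So each constant system $T_i(U)$ is small, that is, finite. By (6), $H$ satisfies $FC$. ∎

## 7. Proof of Theorem C

We use standard facts on $p$-adic analytic pro-$p$ groups [DDMS, La]. The class is closed under subgroups, quotients and extensions, with additive dimension. It contains every finitely generated powerful pro-$p$ group. An analytic group of dimension $e$ satisfies $FC$ and is virtually a Poincaré group of dimension $e$. Also, $FC$ is closed under extensions, by Hochschild–Serre.

The idea of comparing $H$ with the products $HH^g$ is used in dimension three in [CZ].

**Lemma 4.** *Let $H\trianglelefteq N\trianglelefteq M$ be pro-$p$ groups, where $\mathrm{cd}\,M<\infty$ and $H$ satisfies $FC$. Then there is a subgroup $L$ with $H\le L\le N$ such that $L/H$ is analytic and $L$ is normal in an open subgroup of $M$.*

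*Proof.* Since $H$ is finitely generated, $W=\overline{H^{p^2}\gamma_3(H)}$ is open in $H$. Choose an open normal $V\le M$ with $V\cap H\le W$.

Let $g\in V$ and $x,y\in H$. Both $H$ and $H^g$ are normal in $N$, so $[x,y^g]\in H\cap H^g$. Also $[x,y]\equiv[x,y^g]$ modulo $V\cap H$. Hence $Q=H/(H\cap H^g)$ satisfies
$$\gamma_2(Q)\le\overline{Q^{p^2}\gamma_3(Q)}.$$
The pro-$p$ group $Q/\overline{Q^{p^2}}$ therefore has $\gamma_2=\gamma_3$, so it is abelian. Thus $Q$ is powerful, and hence analytic. Applying this to $g^{-1}$ shows that
$$HH^g/H\cong H/(H\cap H^{g^{-1}})$$
is analytic for every $g\in V$.

Consequently every finite product $P=HH^{g_1}\cdots H^{g_t}$ with $g_i\in V$ is normal in $N$, has $P/H$ analytic, and satisfies $FC$. By (F2),
$$\dim P/H=\mathrm{cd}\,P-\mathrm{cd}\,H\le\mathrm{cd}\,M .$$
Choose $P$ with $\dim P/H$ maximal. Then $P'/P$ is finite for every larger product $P'$ of this kind.

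By (F2) again, $N/P$ is virtually torsion-free, so its finite subgroups have bounded order. Choose $L=P'$ with $|P'/P|$ maximal. Then $L$ contains, and is generated by, all $H^g$ with $g\in V$. So $L$ is normal in the open subgroup $NV$. ∎

We construct the chain in Theorem C by induction on the length $\ell$ of a subnormal chain. There is nothing to do if $\ell\le1$. Otherwise apply Lemma 4 to $H\trianglelefteq N_1\trianglelefteq N_2$, and call the resulting subgroup $L_1$. It satisfies $FC$, and it is normal in $G_1\cap N_2$ for some open $G_1\le G$. The chain
$$L_1\trianglelefteq G_1\cap N_2\trianglelefteq\dots\trianglelefteq G_1\cap N_\ell=G_1$$
has length $\ell-1$, so the induction hypothesis applies.

All the $L_i$ satisfy $FC$, and the groups $L_i/L_{i-1}$ are virtually Poincaré groups. By the normal case of Theorem A, $L_i$ is a duality group if and only if $L_{i-1}$ is one. Applying that case once more to $L_r\trianglelefteq G_0$ proves the last assertion. ∎

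## 8. Sharpness

We use pro-$p$ versions of the Stallings–Bieri kernels. Let $\Gamma$ be either the free pro-$p$ group of rank two, or the pro-$p$ completion of the orientable surface group of genus two. The latter is a Poincaré group of dimension two, and its subgroups of infinite index are free [Se, I §4].

Choose a surjection $\phi:\Gamma\to\mathbb Z_p$. For $r\ge1$ put
$$K_r=\ker\Big(\Gamma^r\to\mathbb Z_p,\ \ (g_i)\mapsto\sum_i\phi(g_i)\Big).$$

**Lemma 5.** *$H^r(K_r)$ is infinite. For $i\ne r$, the group $H^i(U)$ is finite for every open $U\le K_r$.*

*Proof.* Let $\Lambda=\mathbb F_p[[\mathbb Z_p]]\cong\mathbb F_p[[t]]$, with fraction field $F$. The minimal free resolution of $\mathbb F_p$ over $\mathbb F_p[[\Gamma]]$ has ranks $(1,2)$ or $(1,4,1)$. Let $Y$ be its base change to $\Lambda$ along $\phi$.

By Shapiro's lemma, $Y$ computes $H_*(K_1,\mathbb F_p)$. So $H_0(Y)=\mathbb F_p$, and $H_2(Y)=0$ because $K_1$ is free. Hence $Y\otimes_\Lambda F$ has homology only in degree one. That homology is nonzero, by the Euler characteristic.

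The complex $Y^{\otimes_\Lambda r}$ computes $H_*(K_r,\mathbb F_p)$. By the Künneth formula over $F$, the finitely generated $\Lambda$-module $H_i(K_r,\mathbb F_p)$ has positive rank for $i=r$. For $i\neq r$ it is torsion, hence finite.

Dualizing gives the statement for $K_r$ itself. The statement for $U$ follows from Shapiro's lemma, since all composition factors of $\mathbb F_p[K_r/U]$ are trivial. ∎

**The bound in Theorem B is optimal.** Let $d\ge2$, let $r=\lfloor d/2\rfloor$, and let $\Gamma$ be the surface group. Then
$$G=\Gamma^r\times\mathbb Z_p^{\,d-2r}$$
is a Poincaré group of dimension $d$. Its normal subgroup $H=K_r\times1$ satisfies $FC_{r-1}$ but not $FC_r$. It is not a Poincaré group: otherwise (1) would give $H^r(H)\cong H^r(H)^{**}$, which is impossible for an infinite vector space.

For $d\ge4$, this $H$ is not even a duality group. Indeed, $m=\mathrm{cd}\,H\ge2r-1>r$, so $H^m(U)$ is finite for all open $U\le H$. As $H$ is countably based, $D_m(H)$ is countable, and so is $H^{m-r}(H,D_m(H))$. Duality would identify the latter with the uncountable group $H^r(H)^*$.

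**Theorem B does not extend to general duality groups.** Let $\Gamma$ be free and $d\ge1$. Then $G=\Gamma^d$ is a duality group of dimension $d$, and $H=K_d$ satisfies $FC_{d-1}$ but not $FC$. Here $\mathrm{cd}\,H=d$ and $G/H\cong\mathbb Z_p$, so the dimension formula fails. Thus $FC$ cannot be replaced by $FC_{d-1}$ in Theorem A.
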